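\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\newtheorem{prop}[df]{Proposition}
\newtheorem{rem}[df]{Remark}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\edim}{edim}

\title{Berkovich spaces over $\Z$: algebraic and analytic fibres}
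\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X\to S$ be a morphism of Berkovich spaces over $\Z$ and let $x$ be a point above $s$. The homomorphism $\cO_x/\m_s\cO_x\to\cO_{X_s,x}$ is known to be flat. We prove that it is regular if and only if $\cH(s)$ is separable over $\kappa(s)$, and we determine the embedding codimension of its geometric fibres. Over a complete valued field, separability is equivalent to the homomorphism being reduced. It is always equivalent to regularity precisely when the field has characteristic zero or finite $p$-rank. As an application, smoothness over $\Z$ can be read on local rings.
\end{abstract}

\tableofcontents

\section*{Introduction}

V.~Berkovich's definition of analytic spaces \cite{Ber90} applies over any Banach ring. Over $\Z$, it gathers in a single object complex spaces, $p$-adic spaces, and spaces over the trivially valued fields $\mathbb Q$ and $\F_p$. The local rings of these spaces were studied by J.~Poineau \cite{Poi13}, their category by T.~Lemanissier and J.~Poineau \cite{LP}, and their flat, unramified, \'etale and smooth morphisms by D.~Berger \cite{Brg}. The theory is available over the \emph{geometric base rings} $\cA$, which include rings of integers of number fields, complete valued fields and complete discrete valuation rings.

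\medbreak
This article compares two rings that coincide in the case of schemes. Let $f:X\to S$ be a morphism of $\cA$-analytic spaces, $x\in X$ and $s=f(x)$. The fibre $X_s$ is defined over the completion $\cH(s)$ of the residue field $\kappa(s)$ of $\cO_s$, and there is a local homomorphism
\[
\varphi_x:\quad A_x:=\cO_x/\m_s\cO_x\ \longrightarrow\ B_x:=\cO_{X_s,x}.
\]
Berger's fibre criteria rest on his theorem that $\varphi_x$ is flat \cite[Th\'eor\`eme~4.3]{Brg}. Flatness makes the usual properties of $B_x$ descend to $A_x$. To go in the other direction, one would like $\varphi_x$ to be \emph{regular}, or at least \emph{reduced}: flat, with geometrically regular, respectively geometrically reduced, fibres.

When $\cA$ is a non-archimedean field, A.~Ducros had earlier shown that $\varphi_x$ is flat with complete intersection fibres, that it is regular in characteristic zero or when $s$ is an Abhyankar point, and that it need not be regular in general \cite[\S6.3]{Duc18}. We determine exactly when $\varphi_x$ is regular over $\Z$. As far as we know, our criteria in positive characteristic are new over a field as well.

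\medbreak
Section~1 collects the results we quote. In Sections~2 and~3 the base ring is arbitrary. We describe the ring $A_x$, find an obstruction to regularity, and treat characteristic zero.

\begin{introprop}[Propositions \ref{ci} and \ref{necessary}, Theorem \ref{zero}]
The fibres of $\varphi_x$ are locally complete intersections. If one of them is geometrically reduced, then $\cH(s)/\kappa(s)$ is separable. If $\cH(s)$ has characteristic zero, then $\varphi_x$ is regular.
\end{introprop}

In Section~4 we compute the cotangent complex of $\varphi_x$ in positive characteristic. This gives our main result.

\begin{introthm}[Theorems \ref{zero} and \ref{main}, Corollary \ref{codim}]
Let $\cA$ be the ring of integers of a number field. Then $\varphi_x$ is regular if and only if $\cH(s)$ is separable over $\kappa(s)$.

More precisely, suppose that $\cH(s)$ has characteristic $p>0$ and define $\delta(s)\geq0$ by
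\[
[\kappa(s):\kappa(s)^p]=p^{\delta(s)}\,[\cH(s):\cH(s)^p].
\]
Then $L_{B_x/A_x}\simeq B_x^{\oplus\delta(s)}[1]$. For every prime $\p$ of $A_x$, every local ring of $B_x\otimes_{A_x}k(\p)^{1/p}$ is a complete intersection of embedding codimension exactly $\delta(s)$.
\end{introthm}

Thus the answer depends neither on $X$ nor on $x$. Every value of $\delta(s)$ occurs over $\Z$ (Example \ref{alldelta}). The theorem also holds over a complete field $k$ of characteristic $p$ and \emph{finite $p$-rank}, that is, with $[k:k^p]<\infty$. Section~5 shows what remains without this hypothesis, and that the hypothesis is the right one.

\begin{introthm}[Theorems \ref{reduced} and \ref{counter}]
Let $\cA$ be a complete valued field, a ring of integers or a complete discrete valuation ring. Then $\varphi_x$ is reduced if and only if $\cH(s)/\kappa(s)$ is separable.

Let $k$ be a complete valued field of characteristic $p>0$. Separability of $\cH(s)/\kappa(s)$ implies regularity of $\varphi_x$, for all morphisms of $k$-analytic spaces, if and only if $[k:k^p]<\infty$.
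\end{introthm}

In infinite $p$-rank we therefore have a criterion for $\varphi_x$ to be reduced, but we give none for it to be regular. Some condition on the base ring is needed even for the first assertion (Example \ref{hybrid}).

\medbreak
Section~6 concerns smooth morphisms. In \cite{Brg}, flat, unramified and \'etale morphisms are defined by a condition on $\cO_s\to\cO_x$, whereas smooth morphisms are defined by the existence of a chart. The analytification criterion is proved there in both directions for unramified and \'etale morphisms, and in one direction for smooth ones. We complete both statements, with no separability hypothesis.

\begin{introthm}[Theorem \ref{smooth}, Corollary \ref{analytification}]
Let $\cA$ be the ring of integers of a number field. A morphism of $\cA$-analytic spaces is smooth at $x$ if and only if $\cO_s\to\cO_x$ is regular. A morphism $f$ of $\cA$-schemes locally of finite type is smooth at the image of a point $x$ of the analytification if and only if $f^\an$ is smooth at $x$.
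\end{introthm}

\section{$\cA$-analytic spaces}

This section fixes notation and states the results used later. Numbered references to \cite{Brg} and \cite{LP} are to the arXiv versions.

Throughout, $\cA$ is a geometric base ring (\cite{LP}, \cite[D\'efinition~2.5]{Brg}). We use this notion only through the theorems below. A ring of integers carries the maximum of its archimedean absolute values, and a complete discrete valuation ring carries an absolute value defining its topology. For a compact subset $W$ of an affine space, $\cB(W)$ is the completion, for the uniform norm $\|\cdot\|_W$, of the ring of rational functions without poles on $W$.

Given $f:X\to S$ and $x\in X$, we write $s=f(x)$ and let $b\in\cM(\cA)$ be the image of $s$. The notation $\varphi_x:A_x\to B_x$ is that of the introduction. The residue field of a prime ideal $\p$ is $k(\p)$. For a noetherian local ring $R$ we set $\codim R=\edim R-\dim R$.

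\begin{thm}[{\cite{Poi13}, \cite[Chapter~4]{LP}}]\label{basic}
The structure sheaf of an $\cA$-analytic space is coherent, its local rings are noetherian, and the valued fields $\kappa(x)$ are henselian. The local rings are excellent if $\cA$ is a ring of integers. The local rings of an affine space over a complete valued field are regular.

Fibre products exist, and $S$-morphisms to $\Aff^n_S$ correspond to $n$-tuples of functions. Every morphism $X\to S$ factors, locally on $X$, through an immersion into some $\Aff^n_S$.
\end{thm}

\begin{thm}[Weierstrass division, {\cite[Th\'eor\`eme~8.3]{Poi13}}]\label{W}
Let $x\in\Aff^1_S$ lie above $s$. If $T(x)$ is transcendental over $\cH(s)$, then $B_x$ is a field. Otherwise $B_x$ is a discrete valuation ring, and the minimal polynomial $\mu\in\cH(s)[T]$ of $T(x)$ is a uniformizer. In that case, if $G\in\cO_x$ has finite valuation $v$ in $B_x$, then $\cO_x/(G)$ is free over $\cO_s$ with basis $(T^i)_{0\leq i<v\deg\mu}$.
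\end{thm}

It follows that, for a monic polynomial $P\in\cO_s[T]$,
\begin{equation}\label{globalW}
\cO_s[T]/(P)\ \cong\ \prod_z\cO_z/(P),
\end{equation}
where $z$ runs over the zeros of $P$ in the fibre. Indeed, both sides are free of rank $\deg P$ over $\cO_s$, and after tensoring with $\cH(s)$ the natural map becomes the Chinese remainder isomorphism.

\begin{thm}[{\cite[Th\'eor\`eme~4.3, Corollaire~4.8]{Brg}}]\label{berger}
The homomorphism $\varphi_x$ is flat, hence faithfully flat. The projection $\Aff^n_S\to S$ is flat.
\end{thm}

\begin{rem}\label{reduction}
If $X$ is defined near $x$ by an ideal $I$ in $\Aff^n_S$, and $\tilde\varphi:\tilde A\to\tilde B$ is the homomorphism attached to $\Aff^n_S\to S$ at $x$, then $\varphi_x$ is the reduction of $\tilde\varphi$ modulo $I$. In particular, every fibre of $\varphi_x$ is a fibre of $\tilde\varphi$. Moreover, $\varphi_x$ is unchanged if we compose $f$ with an immersion, or pull $f$ back to a closed subspace of a neighbourhood of $s$ that contains $s$.
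\end{rem}

We also need partial derivatives on $Y=\Aff^n_S$. By Theorem \ref{W}, the subspace $\{\varepsilon^2=0\}$ of $\Aff^1_Y$ has structure sheaf $\cO_Y\oplus\cO_Y\varepsilon$. The $S$-morphism from it to $Y$ given by $(T_1,\dots,T_j+\varepsilon,\dots,T_n)$ pulls a function $F$ back to $F+\varepsilon\,\partial_jF$. This defines a derivation $\partial_j$ with $\partial_jT_j=1$. It kills every function coming from the projection that forgets $T_j$.

\begin{thm}[Ducros]\label{ducros}
Let $k$ be a complete non-archimedean field.
\begin{itemize}
\item[i)] The local rings of a $k$-analytic space are excellent and its reduced locus is open. For $y\in\Aff^N_k$, the homomorphism $k[T_1,\dots,T_N]\to\cO_y$ is regular \cite{Duc09}.
\item[ii)] If $S$ is reduced and $s$ is an Abhyankar point of rank $\dim_sS$, then $\cO_s$ is a field and $\varphi_x$ is regular \cite[Theorem~6.3.7]{Duc18}.
\end{itemize}
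\end{thm}

We use ii) only when $\cH(s)$ is trivially valued. The rank of $s$ is then the transcendence degree of $\cH(s)$ over $k$.

\begin{thm}\label{algebra}
\begin{itemize}
\item[i)] \emph{(Andr\'e \cite{And2}, Nishimura \cite{Nis}; see also \cite{Mur}.)} Let $R\to R'$ be a flat local homomorphism of noetherian local rings, with $R$ excellent. If the closed fibre is geometrically regular (resp.\ geometrically reduced), then $R\to R'$ is regular (resp.\ reduced).
\item[ii)] \emph{(\cite[Theorem~102]{Mat80}.)} Let $R$ be a regular local ring of dimension $d$ containing a field $l$ of characteristic zero, over which its residue field is algebraic. If there are $l$-derivations $D_1,\dots,D_d$ of $R$ and $u_1,\dots,u_d\in R$ such that $(D_iu_j)$ is the identity matrix, then $R$ is excellent.
\end{itemize}
\end{thm}

Finally, we use the cotangent complex $L$ and Andr\'e--Quillen homology $H_i$ \cite{And1}. Besides flat base change and transitivity, we need three facts.
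\begin{itemize}
\item A homomorphism $R\to R'$ of noetherian rings is regular if and only if $H_1(R,R',-)=0$. In that case $L_{R'/R}\simeq\Omega_{R'/R}$.
\item For a field extension $\lambda/l$, the groups $H_i(l,\lambda,\lambda)$ vanish for $i\geq2$. The group $H_1(l,\lambda,\lambda)$ is the kernel of $\Omega_l\otimes_l\lambda\to\Omega_\lambda$, and it vanishes if and only if $\lambda/l$ is separable.
\item If $F$ is a local complete intersection with residue field $\lambda$, then $\dim H_2(F,\lambda,\lambda)=\codim F$.
\end{itemize}

\section{Algebraic fibres}

In this section we describe $A_x$ for an affine space and deduce the properties of $\varphi_x$ that hold over every base. The decomposition in Lemma \ref{structure} is the one used in \cite[Lemme~4.2]{Brg}.

\begin{lem}\label{line}
Let $x\in\Aff^1_S$ lie above $s$.
\begin{itemize}
\item[i)] If $T(x)$ is transcendental over $\kappa(s)$, then $\m_x=\m_s\cO_x$.
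\item[ii)] Otherwise, let $P\in\cO_s[T]$ be a monic lift of the minimal polynomial $\bar P$ of $T(x)$. Then $\m_x=\m_s\cO_x+(P)\neq\m_s\cO_x$ and $\kappa(x)=\kappa(s)[T]/(\bar P)$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\varphi_x$ is injective. If $\m_x\neq\m_s\cO_x$, some $G\in\m_x$ therefore has nonzero image in $B_x$, and $B_x$ is not a field. By Theorem \ref{W}, $\cO_x/(G)$ is finite over $\cO_s$, so $\kappa(x)$ is finite over $\kappa(s)$. This proves i).

In case ii), the image of $P$ in $B_x$ is neither zero nor a unit. By Theorem \ref{W}, $A_x/(P)$ is a nonzero quotient of the field $\kappa(s)[T]/(\bar P)$.
\end{proof}

\begin{lem}\label{structure}
Let $x\in\Aff^n_S$ lie above $s$. After reordering the coordinates, let $x_i\in\Aff^i_S$ be the projection of $x$ to the first $i$ of them. There are an integer $m\leq n$ and monic polynomials $P_i\in\cO_{x_{i-1}}[T_i]$, for $m<i\leq n$, such that, with $y=x_m$:
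\begin{itemize}
\item[i)] $A_y=\kappa(y)$, and $\kappa(x_i)=\kappa(x_{i-1})[T_i]/(\bar P_i)$ for $i>m$;
\item[ii)] the maximal ideal of $A_x$ is generated by $P_{m+1},\dots,P_n$;
\item[iii)] the matrix $(\partial_jP_i(x))_{m<i,j\leq n}$ is triangular, with diagonal entries $\bar P_i'(T_i(x))$;
\item[iv)] the closed fibre of $\varphi_x$ is a direct factor of $B_y\otimes_{\kappa(y)}\kappa(x)$.
\end{itemize}
If all the $T_i(x)$ are algebraic over $\kappa(s)$, we may take $m=0$.
\end{lem}

\begin{proof}
Choose the order and $m$ so that $T_i(x)$ is transcendental over $\kappa(x_{i-1})$ for $i\leq m$, with $m$ maximal. The remaining coordinates are then algebraic over $\kappa(y)$. Lemma \ref{line}, applied to each projection $\Aff^i_S\to\Aff^{i-1}_S$, provides the $P_i$ and gives i) and ii). Since $\partial_jP_i=0$ for $j>i$, we get iii).

Let $F_i=B_{x_i}/\m_{x_i}B_{x_i}$, all fibres being taken over $s$. Then $F_m=B_y$. For $i>m$, formula \eqref{globalW} over the base $\Aff^{i-1}_{\cH(s)}$ shows that $B_{x_i}/(P_i)$ is a direct factor of $B_{x_{i-1}}[T_i]/(P_i)$. Reducing modulo $\m_{x_{i-1}}$, we see that $F_i$ is a direct factor of $F_{i-1}\otimes_{\kappa(x_{i-1})}\kappa(x_i)$. This gives iv).
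\end{proof}

\begin{lem}\label{georeg}
For $X=\Aff^n_S$, the ring $A_x$ is geometrically regular over $\kappa(s)$.
\end{lem}

\begin{proof}
The ring $A_x$ is regular, because the regular ring $B_x$ is faithfully flat over it. This suffices in characteristic zero.

In characteristic $p$, let $a\in\cO_s$ be such that $a(s)\notin\kappa(s)^p$, and let $S'$ be the subspace $\{U^p=a\}$ of the affine line over a neighbourhood of $s$. There is a single point $s'\in S'$ above $s$, and a single point $x'\in\Aff^n_{S'}$ above $x$. By \eqref{globalW},
\[
\cO_{s'}=\cO_s[U]/(U^p-a),\qquad \cO_{x'}=\cO_x[U]/(U^p-a).
\]
Hence $\kappa(s')=\kappa(s)(a(s)^{1/p})$, and $A_x\otimes_{\kappa(s)}\kappa(s')=A_{x'}$ is regular. Iterating this construction reaches every finite purely inseparable extension of $\kappa(s)$.
\end{proof}

\begin{prop}\label{ci}
The local rings of the fibres of $\varphi_x$ are complete intersections.
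\end{prop}

\begin{proof}
By Remark \ref{reduction} we may take $X=\Aff^n_S$. Let $\q$ be a prime of $B_x$ above $\p$. A regular system of parameters of $(A_x)_\p$ is, by flatness, a regular sequence in the regular ring $(B_x)_\q$. The quotient is the local ring of the fibre at $\q$.
\end{proof}

\begin{prop}\label{necessary}
If one fibre of $\varphi_x$ is geometrically reduced, then $\cH(s)$ is separable over $\kappa(s)$.
\end{prop}

\begin{proof}
We may take $X=\Aff^n_S$. Suppose that the fibre over $\p$ is geometrically reduced. It is nonempty, and its local ring $F$ at a generic point $\q$ is a separable field extension of $k(\p)$.

Let $\kappa'$ be a finite purely inseparable extension of $\kappa(s)$. The homomorphism
\[
(A_x)_\p\otimes_{\kappa(s)}\kappa'\longrightarrow(B_x)_\q\otimes_{\kappa(s)}\kappa'
\]
is flat and local. Its source is regular by Lemma \ref{georeg}. Its closed fibre is $F\otimes_{k(\p)}l'$ for a finite purely inseparable extension $l'$ of $k(\p)$, so it is a field. The target is therefore regular, and its subring $\cH(s)\otimes_{\kappa(s)}\kappa'$ is reduced.
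\end{proof}

\section{Characteristic zero}

We now settle the case of characteristic zero, over any geometric base ring. Excellence is obtained from derivations, as in \cite{Poi13}.

\begin{thm}\label{zero}
If $\cH(s)$ has characteristic zero, then $\varphi_x$ is regular.
\end{thm}

\begin{proof}
We may take $X=\Aff^n_S$, and we use the notation of Lemma \ref{structure}. The ring $A_x$ is regular and contains the field $\kappa(y)$, over which $\kappa(x)$ is finite. For $j>m$, the derivation $\partial_j$ induces a $\kappa(y)$-derivation of $A_x$.

The $\bar P_i$ are separable, so the matrix in Lemma \ref{structure} iii) is invertible. A derivation sends the square of the maximal ideal into the maximal ideal. Hence $P_{m+1},\dots,P_n$ are linearly independent modulo that square, and $\dim A_x=n-m$. By Theorem \ref{algebra} ii), $A_x$ is excellent.

The ring $B_y\otimes_{\kappa(y)}\kappa(x)$ is finite \'etale over the regular ring $B_y$. By Lemma \ref{structure} iv), the closed fibre of $\varphi_x$ is regular, hence geometrically regular. We conclude by Theorem \ref{algebra} i).
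\end{proof}

\section{Positive characteristic: the cotangent complex}

This section contains the proof of the main theorem. We first reduce to the case where the base is a field. We then show that, in finite $p$-rank, passing from polynomials to analytic functions contributes nothing to the cotangent complex.

\begin{lem}\label{series}
Let $k$ be a complete non-archimedean field, $y\in\Aff^N_k$ and $F\in\cO_y$. There are rational functions $G_1,\dots,G_M\in k(T_1,\dots,T_N)$ without pole at $y$, real numbers $r_i>|G_i(y)|$, and elements $c_\nu\in k$, such that the family $(|c_\nu|r^\nu)$ is bounded and $F=\sum_{\nu\in\mathbb N^M}c_\nu G^\nu$.
\end{lem}

\begin{proof}
The point $y$ has a basis of neighbourhoods made of Laurent domains $\{|G_i|\leq r_i\}$ with $|G_i(y)|<r_i$. Here the $G_i$ comprise the coordinates, some polynomials and some inverses of polynomials. The algebra of such a domain is a quotient of $k\{r^{-1}Z\}$, with $Z_i\mapsto G_i$ \cite[\S2.2]{Ber90}.
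\end{proof}

\begin{df}
A point $b\in\cM(\cA)$ is \emph{tight} if $\cO_y/\m_b\cO_y\to\cO_{Y_b,y}$ is bijective for every affine space $Y=\Aff^N_\cA$ and every $y\in Y$ above $b$.
\end{df}

By passing to quotients, the same then holds for every $\cA$-analytic space $Y$. So, above a tight point, the morphism $f$ and the morphism of $\cH(b)$-analytic spaces $X_b\to S_b$ have the same $\kappa(s)$, the same $\cH(s)$ and the same $\varphi_x$.

\begin{prop}\label{tight}
Let $\cA$ be a complete valued field, a ring of integers or a complete discrete valuation ring. Every $b\in\cM(\cA)$ such that $\cH(b)$ has positive characteristic is tight.
\end{prop}

\begin{proof}
Put $k=\cH(b)$. By the description of $\cM(\cA)$, we are in one of two situations.
\begin{itemize}
\item[(a)] The field $k$ is a trivially valued quotient of $\cA$, and $b$ has a compact neighbourhood $V$ on which all elements of $\cA$ have norm at most $1$.
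\item[(b)] The point $b$ has a basis of compact neighbourhoods $V$ consisting of absolute values $|\cdot|_b^\varepsilon$ on $\cA$, with $\varepsilon$ arbitrarily close to $1$. For these, $\cB(V)=k$ as a ring.
\end{itemize}
Injectivity follows from Theorem \ref{berger}. For surjectivity, write $F\in\cO_{Y_b,y}$ as in Lemma \ref{series}, with $|c_\nu|\leq Cr^{-\nu}$, and choose $\rho_i$ with $|G_i(y)|<\rho_i<r_i$. Since $\cO_b\to k$ is surjective, the $G_i$ lift to $\tilde G_i\in\cO_y$. These satisfy $|\tilde G_i|\leq\rho_i$ near $y$.

In case (a), lift $c_\nu$ to $\tilde c_\nu\in\cA$, with $0$ lifted to $0$. Then $\|\tilde c_\nu\|_V\leq|c_\nu|$, so $\|\tilde c_\nu\|_V\rho^\nu\leq C(\rho/r)^\nu$.

In case (b), take $\tilde c_\nu=c_\nu$. At the point with exponent $\varepsilon$ we have $|c_\nu|^\varepsilon\rho^\nu\leq C^\varepsilon\prod_i(\rho_ir_i^{-\varepsilon})^{\nu_i}$. If $V$ is small enough, the numbers $\rho_ir_i^{-\varepsilon}$ are bounded by a constant less than $1$.

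In both cases $\sum\tilde c_\nu\tilde G^\nu$ converges uniformly near $y$, and its sum lifts $F$.
\end{proof}

\begin{lem}\label{frobenius}
Let $k$ be a complete valued field of characteristic $p>0$ and finite $p$-rank, and let $y\in\Aff^N_k$, with coordinates $T=(T_1,\dots,T_N)$. Then $\cO_y$ is finite over $\cO_y^p$ and $L_{\cO_y/k[T]}\simeq0$. Moreover, $\cH(y)$ has finite $p$-rank and $\cH(y)=\cH(y)^p[\kappa(y)]$.
\end{lem}

\begin{proof}
Let $(e_j)$ be a basis of $k$ over the complete field $k^p$. Every $c\in k$ can be written $\sum_je_jc_j^p$ with $|c_j|^p\leq C|c|$, for a constant $C$. Write $F\in\cO_y$ as in Lemma \ref{series} and decompose each $c_\nu$ in this way. We obtain
\[
F=\sum_j\ \sum_{0\leq\alpha_i<p}e_jG^\alpha\Big(\sum_\mu c_{\alpha+p\mu,j}\,G^\mu\Big)^p.
\]
The inner series converge near $y$, since $|c_{\alpha+p\mu,j}|r^\mu$ is bounded. Each $G_i$ has the form $P/Q=PQ^{p-1}(1/Q)^p$ with $Q(y)\neq0$. Hence $\cO_y$ is generated over $\cO_y^p$ by the $e_j$ and the $T_i$. It is thus finite over $\cO_y^p$, and $\Omega_{\cO_y/k[T]}=0$. As $k[T]\to\cO_y$ is regular (Theorem \ref{ducros} i)), its cotangent complex vanishes.

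Finally, $\cH(y)^p[\kappa(y)]$ is finite over the complete field $\cH(y)^p$, hence closed in $\cH(y)$. It is also dense.
\end{proof}

Up to Corollary \ref{transfer}, we assume that $b$ is tight and that $\cH(b)$ has characteristic $p>0$ and finite $p$-rank. Over a ring of integers this holds at every point of positive characteristic, since $\cH(b)$ is then a finite field.

By Lemma \ref{frobenius}, $\kappa(s)$ and $\cH(s)$ have finite $p$-rank and $\Omega_{\cH(s)/\kappa(s)}=0$. So $\Omega_{\kappa(s)}\otimes\cH(s)\to\Omega_{\cH(s)}$ is surjective, and the dimension $\delta(s)$ of its kernel satisfies
\[
[\kappa(s):\kappa(s)^p]=p^{\delta(s)}\,[\cH(s):\cH(s)^p].
\]
We have $\delta(s)=0$ if and only if $\cH(s)/\kappa(s)$ is separable.

\begin{thm}\label{main}
There are isomorphisms
\[
L_{B_x/A_x}\ \simeq\ L_{\cH(s)/\kappa(s)}\otimes_{\cH(s)}B_x\ \simeq\ B_x^{\oplus\delta(s)}[1].
\]
In particular, $\varphi_x$ is regular if and only if $\cH(s)/\kappa(s)$ is separable.
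\end{thm}

\begin{proof}
By tightness we may assume that $\cA$ is the field $k=\cH(b)$. By Remark \ref{reduction} and flat base change, we may assume that $S$ is an affine space with coordinates $U$, and that $X=\Aff^n_S$ with relative coordinates $T$. Write $\kappa=\kappa(s)$ and $\cH=\cH(s)$.

Lemma \ref{frobenius} gives $L_{\cO_s/k[U]}\simeq0$ and $L_{\cO_x/k[U,T]}\simeq0$. By transitivity for $k[U,T]\to\cO_s[T]\to\cO_x$, we get $L_{\cO_x/\cO_s[T]}\simeq0$. So $\cO_s[T]\to\cO_x$ is regular, and in particular flat. Base change to $\kappa[T]$ gives
\begin{equation}\label{Lzero}
L_{A_x/\kappa[T]}\simeq0.
\end{equation}
The field $\cH$ is complete and of finite $p$-rank, so Lemma \ref{frobenius} also gives $L_{B_x/\cH[T]}\simeq0$. Transitivity for the two factorizations
\[
\kappa[T]\to A_x\to B_x\qquad\text{and}\qquad\kappa[T]\to\cH[T]\to B_x
\]
now yields
\[
L_{B_x/A_x}\simeq L_{B_x/\kappa[T]}\simeq L_{\cH[T]/\kappa[T]}\otimes_{\cH[T]}B_x\simeq L_{\cH/\kappa}\otimes_\cH B_x.
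\]
The only homology of $L_{\cH/\kappa}$ is in degree $1$, where it has dimension $\delta(s)$.
\end{proof}

\begin{cor}\label{codim}
Let $F$ be a local ring of the fibre of $\varphi_x$ over a prime $\p$, and put $l=k(\p)$. Then
\[
\codim F\leq\delta(s)\qquad\text{and}\qquad\codim\big(F\otimes_ll^{1/p}\big)=\delta(s).
\]
\end{cor}

\begin{proof}
By Lemma \ref{frobenius}, $l$ has finite $p$-rank. Let $l'$ be $l$ or $l^{1/p}$. The ring $F'=F\otimes_ll'$ is local, and it is a complete intersection by Proposition \ref{ci}. Let $\lambda$ be its residue field. Since $H_2(l',\lambda,\lambda)=0$, transitivity for $l'\to F'\to\lambda$ gives an exact sequence
\[
0\to H_2(F',\lambda,\lambda)\to H_1(l',F',\lambda)\xrightarrow{\ u\ }H_1(l',\lambda,\lambda).
\]
The first term has dimension $\codim F'$. By base change and Theorem \ref{main}, the second is isomorphic to $H_1(l,F,\lambda)\cong\lambda^{\delta(s)}$. This proves the inequality.

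Now let $l'=l^{1/p}$. By naturality, the composite of $u$ with the isomorphism $H_1(l,F,\lambda)\to H_1(l',F',\lambda)$ factors through $H_1(l,\lambda,\lambda)\to H_1(l',\lambda,\lambda)$. This last map is induced by $\Omega_l\otimes\lambda\to\Omega_{l'}\otimes\lambda$, which is zero because $l=l'^{\,p}$. Hence $u=0$.
\end{proof}

\begin{cor}\label{transfer}
We have $\codim B_x\leq\codim A_x+\delta(s)$. If $\delta(s)=0$, then $B_x$ is regular, normal or reduced if and only if $A_x$ is. For every $s$, there is a space $X$, finite and flat over a neighbourhood of $s$, such that $A_x$ is a field and $B_x$ is artinian with $\codim B_x=\delta(s)$.
\end{cor}

\begin{proof}
Let $F$ be the closed fibre. Then $\edim B_x\leq\edim A_x+\edim F$ and $\dim B_x=\dim A_x+\dim F$, which gives the inequality. The second assertion is the usual behaviour of regular homomorphisms \cite[Theorem~32.2]{Mat86}.

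For the last one, lift a $p$-basis of $\kappa(s)$ to elements $a_i\in\cO_s$ and define $X$ by the equations $Y_i^p=a_i$. By \eqref{globalW}, $A_x=\kappa(s)^{1/p}$ and $B_x=\cH(s)\otimes_{\kappa(s)}\kappa(s)^{1/p}$. Apply Corollary \ref{codim} to the identity of $S$.
\end{proof}

\begin{ex}\label{alldelta}
For every $d\geq0$, there is a point $s\in\Aff^{d+1}_\Z$ with $\delta(s)=d$.

Choose algebraic extensions $\F_p=E_0\subset E_1\subset\dots\subset E_d$, each infinite over the preceding one. Choose $\gamma_i\in E_i[[t]]$ whose coefficients generate $E_i$. Let $s\in\Aff^{d+1}_{\F_p}$ be the point with coordinates $(t,\gamma_1,\dots,\gamma_d)$ in $E_d((t))$, where $|t|=1/2$.

By Hensel's lemma, a closed subfield of $E_d((t))$ containing $t$ has the form $E((t))$. So $t,\gamma_1,\dots,\gamma_i$ topologically generate $E_i((t))$, and $\gamma_{i+1}$ is transcendental over this field. By Lemma \ref{line}, the local ring of $\Aff^{d+1}_{\F_p}$ at $s$ is the field $\kappa(s)$. By Lemma \ref{frobenius}, $\Omega_{\kappa(s)}$ has dimension $d+1$. On the other hand, $\cH(s)=E_d((t))$ has the $p$-basis $\{t\}$. Hence $\delta(s)=d$.
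\end{ex}

\begin{rem}
Proposition~3.14 in the arXiv version of \cite{Brg} states that, when $\kappa(x)/\kappa(s)$ is finite, $A_x$ is a field if and only if $B_x$ is. Corollary \ref{transfer} and Example \ref{alldelta} show that a separability hypothesis must be added. That proposition is used neither here nor in the proof of Theorem \ref{berger}.
\end{rem}

The next example, in the spirit of the classical non-excellent discrete valuation rings, shows that tightness cannot simply be omitted.

\begin{ex}\label{hybrid}
Let $\beta\in\F_p((t))$ be transcendental over $\F_p(t)$, put $u=\beta^p$, and give $k=\F_p(t,u)$ the $t$-adic absolute value. Let $\cA$ be the hybrid field $k$, normed by the maximum of this absolute value and the trivial one. It is a geometric base ring \cite[Exemple~2.6]{Brg}. Let $s\in\cM(\cA)$ be the trivial absolute value, so that $\kappa(s)=\cH(s)=k$. Let $x$ be the origin of the fibre of $\Aff^1_\cA$ over $s$. Then $\varphi_x$ is not reduced.

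Indeed, $B_x=k[[T]]$, and by \cite[Corollaire~2.6]{Poi13} the ring $A_x$ consists of the series whose coefficients grow at most exponentially. Put $w_i=t^{-i^2}$ and choose $v_i\in k$ with $|v_i+\beta w_i|\leq1$. Let $v=\sum v_iT^i$ and $w=\sum w_iT^i$. Then $F=v^p+uw^p$ lies in $A_x$, while $w$ does not.

If $k((T))$ were separable over $\Frac A_x$, the elements $1,u,F$ would be linearly dependent over $(\Frac A_x)^p$. Since $1$ and $u$ are independent over $k((T))^p$, we would get $w\in\Frac(A_x)\cap B_x=A_x$, a contradiction.
\end{ex}

\section{Positive characteristic: arbitrary $p$-rank}

Here we drop the finiteness of the $p$-rank. Separability still makes $\varphi_x$ reduced, but it no longer makes it regular.

\begin{thm}\label{reduced}
Suppose that $\cH(b)$ has characteristic zero or that $b$ is tight. Then $\varphi_x$ is reduced if and only if $\cH(s)/\kappa(s)$ is separable.
\end{thm}

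\begin{proof}
By Proposition \ref{necessary} and Theorem \ref{zero}, it suffices to treat the case where $\cA=k$ is a field of characteristic $p>0$ and $\cH=\cH(s)$ is separable over $\kappa=\kappa(s)$. All the rings $A_x$ are then excellent, by Theorem \ref{ducros} i).

Suppose first that $\cH$ is trivially valued. By Remark \ref{reduction}, we may replace $S$ by an affine space, and then by the analytification of the integral subvariety cut out by the polynomials vanishing at $s$. The function field of this subvariety is $\cH$, so Theorem \ref{ducros} ii) shows that $\varphi_x$ is regular.

From now on $\cH$ is non-trivially valued. By Remark \ref{reduction}, we may assume that $\cO_s$ is a field and that $X=\Aff^n_S$.

\smallbreak
\emph{Step 1. If the coordinates of a point $z\in\Aff^m_S$ above $s$ are algebraic over $\kappa$, then $\varphi_z$ is regular.} By Lemma \ref{structure} iv), the closed fibre of $\varphi_z$ is a direct factor of $\cH\otimes_\kappa\kappa(z)$. This ring is geometrically regular over $\kappa(z)$, because $\cH/\kappa$ is separable. Apply Theorem \ref{algebra} i).

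\smallbreak
\emph{Step 2. If $y\in\Aff^m_S$ lies above $s$ and $A_y$ is a field, then $B_y$ is geometrically reduced over $\kappa(y)$.} We have $\cO_y=A_y=\kappa(y)$. Let $a_1,\dots,a_r$ be $p$-independent elements of this field. It suffices to prove that $B_y[Y]/(Y_i^p-a_i)_i$ is reduced, since $B_y\otimes_{\kappa(y)}\kappa(y)^{1/p}$ is a directed union of such rings.

Let $W$ be an open neighbourhood of $y$ on which the $a_i$ are defined, and let $Z\subset\Aff^r_W$ be given by $Y_i^p=a_i$. The map $Z\to W$ is a homeomorphism. By \eqref{globalW}, the local ring of $Z$ above $z\in W$ is
\[
C_z=\cO_z[Y]/(Y_i^p-a_i)_i.
\]
The ring $C_y$ is a field. By Theorem \ref{ducros} i), after shrinking $W$, all the $C_z$ are reduced.

Suppose that $C_y\otimes_{\cO_y}B_y$ is not reduced. It then contains a nonzero element $u=\sum_{0\leq\alpha_i<p}g_\alpha Y^\alpha$ with $g_\alpha\in B_y$ and $u^p=0$. The $g_\alpha$ are defined, and the relation $u^p=0$ holds, on an open subset $\Omega\subset W_s\subset\Aff^m_\cH$ containing $y$. Some $g_\alpha$ is invertible on a nonempty open subset $\Omega'\subset\Omega$.

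Since $\cH$ is non-trivially valued, rigid points are dense in $\Aff^m_\cH$. Moreover, the algebraic closure of $\kappa$ is dense in that of $\cH$. So $\Omega'$ contains a point $z$ whose coordinates are algebraic over $\kappa$. By Step~1, the homomorphism $\cO_z=A_z\to B_z$ is regular. Hence $C_z\otimes_{\cO_z}B_z$ is reduced. But $u$ defines a nonzero nilpotent element of this ring, a contradiction.

\smallbreak
\emph{Step 3.} Let $y$ be attached to $x$ by Lemma \ref{structure}. By Step~2 and part iv) of that lemma, the closed fibre of $\varphi_x$ is geometrically reduced over $\kappa(x)$. We conclude by Theorem \ref{algebra} i).
\end{proof}

To build a counterexample to regularity, we use series that converge on a closed disc and on no larger one. The idea of producing points from such series is due to M.~Temkin (see \cite{Duc18}).

\begin{lem}\label{transcendental}
Let $M$ be a complete valued field of characteristic $p>0$, let $\pi\in M$ satisfy $0<|\pi|<1$, and let $\zeta\in\Aff^1_M$ be the Gauss point. Then $h=\sum_{i\geq1}\pi^it^{i^2}\in\cH(\zeta)$ is transcendental over $\kappa(\zeta)$.
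\end{lem}

\begin{proof}
The henselian field $\kappa(\zeta)=\cO_\zeta$ is separably closed in its completion \cite[Proposition~2.4.1]{Ber93}. If $h$ were algebraic, we would thus have $h^q\in\cO_\zeta$ for some power $q$ of $p$.

Every neighbourhood of $\zeta$ contains an affinoid domain $W=\{|t|\leq R,\ |Q|\geq1\}$, where $R>1$ and $Q$ is a nonconstant monic polynomial with coefficients of absolute value at most $1$. So $h^q$ would come from a function on such a $W$. This function agrees with the series $h^q$ on $W\cap\{|t|\leq1\}$, whose algebra embeds in $\cH(\zeta)$. By Tate's acyclicity theorem, the two glue to a function on $\{|t|\leq R\}$. This is impossible, since $h^q$ has radius of convergence $1$.
\end{proof}

\begin{thm}\label{counter}
Let $k$ be a complete valued field of characteristic $p>0$ with $[k:k^p]=\infty$. There are an open subset $X\subset\Aff^5_k$, a morphism $f:X\to\Aff^4_k$ and a point $x\in X$ such that $\cH(s)/\kappa(s)$ is separable, $A_x$ is regular and $B_x$ is not normal. In particular, $\varphi_x$ is not regular.
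\end{thm}

\begin{proof}
A family $(e_\ell)$ in a normed space is \emph{$c$-orthogonal} if $|\sum c_\ell e_\ell|\geq c\max|c_\ell||e_\ell|$ for all scalars $c_\ell$. A Banach space of countable type has a $\frac12$-orthogonal basis, and its closed subspaces are complemented \cite[Theorem~3.16]{vR}. When $k$ is trivially valued, the spaces below are trivially normed and these facts are linear algebra.

\smallbreak
\emph{Construction.} The Banach space $k'=k^{1/p}$ has infinite dimension over $k$. Choose in it a $\frac12$-orthogonal sequence $(\omega_i)_{i\geq0}$ with $0<|\omega_i|\leq1$. The series $g(U)=\sum_i\omega_i^pU^{pi}$ has coefficients in $k$ and converges for $|U|<1$.

Let $\eta\in\Aff^3_k$, with coordinates $t=(t_0,t_1,t_2)$, be the monomial point of radii $(\frac12,1,1)$, and let $K=\cH(\eta)$. Define elements of $K$ by
\[
\tau=\sum_{i\geq1}t_0^it_1^{i^2},\qquad\beta=\sum_{i\geq1}t_0^it_2^{i^2},\qquad\gamma=g(\tau)+\beta^p.
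\]
We denote points of affine spaces by their coordinates in $K$. Set
\[
X=\{(t,U,Y):|U|<1\},\qquad f(t,U,Y)=(t,\,g(U)+Y^p),\qquad x=(t,\tau,\beta).
\]
Then $s=(t,\gamma)$ and $\cH(s)=K$. Write $\kappa=\kappa(s)$.

\smallbreak
\emph{Step 1. The ring $\cO_s$ is a field and $\tau$ is transcendental over $\kappa$.} By Lemma \ref{line}, $\cO_\eta$ is a field. Let $\zeta$ be the Gauss point of the $t_1$-line over $M=\cH(t_0,t_2)$. Then $\kappa(\eta)\subset\kappa(\zeta)$, so $\tau$ is transcendental over $\kappa(\eta)$ by Lemma \ref{transcendental}.

The same argument with the $t_2$-line over $M=\cH(t_0,t_1,\tau)=\cH(t_0,t_1)$ shows that $\beta$ is transcendental over the residue field at $(t,\tau)$. That field contains $g(\tau)$, so $\gamma$ is transcendental over it too.

By Lemma \ref{line} i), the local rings at $(t,\gamma)$ and at $(t,\tau,\gamma)$ are fields. Viewing the second point as a point of $\Aff^1_S$ above $s$, we deduce from Lemma \ref{line} ii) that $\tau$ is transcendental over $\kappa$.

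\smallbreak
\emph{Step 2. The rings $A_x$ and $B_x$.} By Step~1, $A_x=\cO_x$. It is regular, being faithfully flat under the regular local ring of $\Aff^5_k$ at $x$ (it is in fact equal to it). The fibre $X_s$ is the curve in $\Aff^2_K$ with equation
\[
\sum_i\omega_i^p(U^i-\tau^i)^p+(Y-\beta)^p=0.
\]
The left-hand side is nonzero and lies in the square of the maximal ideal at the rational point $(\tau,\beta)$. So $B_x$ has dimension $1$ and is not regular. Hence it is not normal.

It remains to prove that $K$ and $\kappa^{1/p}$ are linearly disjoint over $\kappa$.

\smallbreak
\emph{Step 3. An intermediate field.} Let $K'$ be the closure of $k'(t)$ in $K^{1/p}$. Let $\Lambda\subset K'$ be the set of sums $\sum_jc_jF_j(s)$, where $c_j\in k'$, the $F_j$ lie in $\cB(W)$ for some compact neighbourhood $W$ of $s$, and $|c_j|\,\|F_j\|_W\to0$. This is a ring containing $\kappa$ and $k'$, and $\Lambda^p\subset\kappa$. So $\Lambda$ is a field.

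Write an element of $\kappa=\cO_s$ as in Lemma \ref{series}. Its $p$-th root is
\[
\sum_{0\leq\alpha_i<p}G(s)^{\alpha/p}\sum_\mu c_{\alpha+p\mu}^{1/p}\,G(s)^\mu.
\]
The inner sums lie in $\Lambda$, and the $G_i(s)$ are rational functions of $t$ and $\gamma$ over $k$. Therefore
\begin{equation}\label{roots}
\kappa^{1/p}=\Lambda\big(t_0^{1/p},t_1^{1/p},t_2^{1/p},\gamma^{1/p}\big).
\end{equation}

\smallbreak
\emph{Step 4. The fields $K$ and $\Lambda$ are linearly disjoint over $\kappa$, and $\theta=\sum_i\omega_i\tau^i$ does not lie in $K\Lambda$.} Let $v_1,\dots,v_r\in\Lambda$. The $\omega_i$ and the scalars $c_j$ occurring in these $r$ elements span a closed subspace of $k'$ of countable type. Extend $(\omega_i)$ to a basis $(e_\ell)$ of this subspace that is $c$-orthogonal for some $c>0$. Expanding the $c_j$ in this basis and regrouping, we get
\[
v_n=\sum_\ell v_{n\ell}\,e_\ell,\qquad v_{n\ell}\in\kappa.
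\]
The family $(e_\ell)$ is still $c$-orthogonal over $K$. Indeed, the absolute value of $k'[t]$ is monomial, so this holds for coefficients in $k[t]$. It follows for $k(t)$ by clearing denominators, and for $K$ by density. We may thus compare coefficients of the $e_\ell$.

If $h_1,\dots,h_r\in K$ are linearly independent over $\kappa$ and $\sum h_nv_n=0$, then $\sum_nh_nv_{n\ell}=0$ for all $\ell$, so all the $v_n$ vanish. This is the linear disjointness.

The field $K\Lambda$ is the $K$-span of $\Lambda$. If $\theta=\sum h_nv_n$ with $h_n\in K$, comparing coefficients of $\omega_i$ shows that every power $\tau^i$ lies in $\kappa h_1+\dots+\kappa h_r$. Then $\tau$ is algebraic over $\kappa$, contrary to Step~1.

\smallbreak
\emph{Step 5. Conclusion.} We have $\gamma^{1/p}=\theta+\beta$ with $\beta\in K$. So $K\Lambda(\gamma^{1/p})$ has degree $p$ over $K\Lambda$ and is contained in $K'$. The monomials $t^{\alpha/p}$, for $0\leq\alpha_i<p$, are orthogonal over $k'[t]$, hence over $K'$. By \eqref{roots},
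\[
[K\kappa^{1/p}:K\Lambda]=p^4\geq[\kappa^{1/p}:\Lambda].
\]
So $\kappa^{1/p}$ and $K\Lambda$ are linearly disjoint over $\Lambda$. With Step~4, this shows that $\kappa^{1/p}$ and $K$ are linearly disjoint over $\kappa$. By MacLane's criterion, $K/\kappa$ is separable.
\end{proof}

\section{Smooth morphisms}

We end with the applications to smoothness. Following \cite{Brg}, the morphism $f$ is \emph{\'etale} at $x$ if $\cO_s\to\cO_x$ is flat, $\m_x=\m_s\cO_x$, and $\kappa(x)/\kappa(s)$ is finite separable. It is \emph{smooth} at $x$ if, near $x$, it factors through an $S$-morphism to some $\Aff^d_S$ that is \'etale at $x$.

\begin{lem}\label{jacobian}
Suppose that $X$ is defined near $x$ in $\Aff^n_S$ by functions $g_1,\dots,g_c$ such that the matrix $(\partial_jg_i(x))$ has rank $c$. Then $f$ is smooth at $x$.
\end{lem}

\begin{proof}
We may assume that the first $c$ columns are independent. Replacing $S$ by $\Aff^{n-c}_S$, we are reduced to showing that $f$ is \'etale at $x$ when $n=c$.

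Let $\tilde A$ be as in Remark \ref{reduction}, with maximal ideal $\m$, and apply Lemma \ref{structure} to it. The $g_i$ are linearly independent in $\m/\m^2$, while $\m$ is generated by $c-m$ elements. So $m=0$, and the $g_i$ form a regular system of parameters of the regular ring $\tilde A$. Hence $\m_x=\m_s\cO_x$ on $X$, and $\kappa(x)/\kappa(s)$ is finite.

The $g_i$ are combinations of the $P_i$, so the matrix $(\partial_jP_i(x))$ is invertible. By Lemma \ref{structure} iii), the $\bar P_i$ are separable, and so is $\kappa(x)/\kappa(s)$. Finally, $\Aff^c_S\to S$ is flat and the $g_i$ form a regular sequence in $\tilde A$. Hence $f$ is flat at $x$ \cite[Corollary to Theorem~22.5]{Mat86}.
\end{proof}

\begin{thm}\label{smooth}
Let $\cA$ be the ring of integers of a number field. The following are equivalent:
\begin{itemize}
\item[i)] $f$ is smooth at $x$;
\item[ii)] $\cO_s\to\cO_x$ is regular;
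\item[iii)] $\cO_s\to\cO_x$ is flat and $A_x$ is geometrically regular over $\kappa(s)$.
\end{itemize}
\end{thm}

\begin{proof}
Local rings are excellent, so ii) and iii) are equivalent by Theorem \ref{algebra} i). \'Etale morphisms satisfy iii) by definition. The projections $\Aff^d_S\to S$ satisfy it by Theorem \ref{berger} and Lemma \ref{georeg}. Since ii) is stable under composition, i) implies ii).

Assume iii). Embed $X$ near $x$ in $\Aff^n_S$, with ideal $I$ at $x$, and let $J=I\tilde A$. Let $\m$ be the maximal ideal of $\tilde A$. We claim that the map
\[
J/\m J\longrightarrow\kappa(x)^n,\qquad g\longmapsto(\partial_jg(x))_j,
\]
is injective.

In characteristic zero, $J/\m J$ injects into $\m/\m^2$, because $\tilde A$ and $\tilde A/J=A_x$ are regular. In turn, $\m/\m^2$ injects into $\kappa(x)^n$ by Lemma \ref{structure} ii) and iii).

In characteristic $p$, formula \eqref{Lzero} shows that $\Omega_{\tilde A/\kappa(s)}$ is free on the $dT_j$. The claim then follows from the exact sequence
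\[
H_1(\kappa(s),A_x,\kappa(x))\to J/\m J\to\Omega_{\tilde A/\kappa(s)}\otimes\kappa(x),
\]
whose first term vanishes by geometric regularity.

By flatness, $I/\m_sI\cong J$. So lifts $g_1,\dots,g_c\in I$ of a basis of $J/\m J$ generate $I$, by Nakayama's lemma. Lemma \ref{jacobian} gives i).
\end{proof}

\begin{cor}\label{analytification}
Let $\cA$ be the ring of integers of a number field, let $f:\mathscr X\to\mathscr S$ be a morphism of $\cA$-schemes locally of finite type, and let $x\in\mathscr X^\an$ have image $\xi\in\mathscr X$. Then $\cO_\xi\to\cO_x$ is regular. Moreover, $f$ is smooth at $\xi$ if and only if $f^\an$ is smooth at $x$.
\end{cor}

\begin{proof}
For the first assertion we may take $\mathscr X=\operatorname{Spec}\cA[T]$. The homomorphism $\cO_\xi\to\cO_x$ is flat \cite[Th\'eor\`eme~6.6.4]{LP} and $\cO_\xi$ is excellent, so it suffices to consider the closed fibre.

Let $\p\subset\cA$ be the kernel of $b$, so that $\m_b=\p\cO_b$, and let $B$ be the local ring of $\Aff^n_{\cH(b)}$ at $x$. The field $\Frac(\cA/\p)$ is perfect, so the composite $(\cA/\p)[T]\to\cH(b)[T]\to B$ is regular. Here we use Theorem \ref{ducros} i), or its classical archimedean analogue. Thus $B/\m_\xi B$ is geometrically regular over $k(\xi)$. By Theorem \ref{berger}, it is faithfully flat over $\cO_x/\m_\xi\cO_x$, which is therefore geometrically regular too.

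If $f$ is smooth at $\xi$, it is given near $\xi$ by equations with Jacobian matrix of full rank, and Lemma \ref{jacobian} applies to $f^\an$. Conversely, suppose that $f^\an$ is smooth at $x$, and let $\sigma=f(\xi)$. By Theorem \ref{smooth} and the first assertion, the composite $\cO_\sigma\to\cO_s\to\cO_x$ is regular. As $\cO_\xi\to\cO_x$ is faithfully flat, $\cO_\sigma\to\cO_\xi$ is regular \cite[Theorem~32.1]{Mat86}. Hence $f$ is smooth at $\xi$.
\end{proof}

\end{document}
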